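# A short proof of Lebedev's theorem on the Fourier transform of a $C^{1,\omega}$ domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev found a necessary condition for the indicator of a bounded $C^{1,\omega}$ domain to have its Fourier transform in $L^p$. We give a one-page proof of his theorem in full generality. The Laplace transform of the indicator, normalized by the support function, is a superposition of dilates of the Fourier transform. It therefore lies in $L^p$ whenever the Fourier transform does. Its integrand is positive, so it can be bounded below by the volume of a single inscribed cylinder.

## 1. Introduction

Let $n\ge2$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Let $\omega$ be continuous and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(\delta)>0$ for $\delta>0$. No concavity or doubling condition is assumed.

A bounded domain $D\subset\mathbb R^n$ has *$C^{1,\omega}$ boundary* if near each boundary point, in suitable orthonormal coordinates $x=(x',x_n)$, it coincides with $\{x_n<\varphi(x')\}$, where $\varphi\in C^1$ and
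$$|\nabla\varphi(u)-\nabla\varphi(v)|\le C\,\omega(|u-v|).$$
Equivalently, the outer unit normal $\nu$ has modulus of continuity $O(\omega)$. Both forms of the definition are given in [1], whose main result is the following.

**Theorem** (Lebedev [1, Theorem 2]). *Let $D\subset\mathbb R^n$ be a bounded domain with $C^{1,\omega}$ boundary, and let $1\le p<\infty$. If $\widehat{1_D}\in L^p(\mathbb R^n)$, then*
$$\int_0^1\frac{\delta^{n(p-1)-1}}{\omega(\delta)^{n-p}}\,d\delta<\infty. \tag{1}$$

In particular, if the boundary is $C^{1,\alpha}$, then $\widehat{1_D}\notin L^p$ for $p\le 1+\frac{(n-1)\alpha}{n+\alpha}$.

**Previous work.** Lebedev also showed in [1] that (1) is sharp in the plane, under a mild condition on $\omega$, and that $\widehat{1_D}\in L^p$ for $p>2n/(n+1)$ whenever the boundary is $C^1$. Later work includes the weak-type endpoint bound of Ko and Lee [3] and the sharp decay of spherical $L^2$ averages due to Iosevich, Merlo and Mourgoglou [4]. These results address different questions.

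The only proof of the Theorem that I know of is the original one. It has five parts:

1. Localization to a box, using the theorem that indicators of boxes are $L^p$ Fourier multipliers.
2. Selection of a chart in which the range of $\nabla\varphi$ has positive measure.
3. A slicing lemma, which reduces the problem to the norms of $e^{i\lambda\varphi}$ in restrictions of the space of functions with $L^p$ Fourier transform.
4. A Beurling–Helson type lower bound for those norms. This is the core of the argument, and it is proved in a separate paper [2, Theorem 1″].
5. A lemma converting an integral involving the inverse function of $\delta\omega(\delta)$ into (1).

**What is new.** The proof in Section 2 uses none of these five parts. It does not cut the domain into pieces, and it has no oscillatory integral to estimate from below. Its key step is inequality (3), which holds for every bounded measurable set and takes a few lines to prove. The only tools are Fourier inversion for one Schwartz function on the line, Fubini's theorem, Minkowski's inequality and the mean value theorem.

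Section 3 is not needed for the Theorem. It records a consequence for arbitrary sets and recovers the local variant stated in [1, Remark 2].

**Credit for ideas.** The relation $|\xi|\,\delta\omega(\delta)\approx1$ between frequency and length is Lebedev's [2]. For convex bodies, the link between the Fourier transform and caps or sections near a supporting hyperplane is classical. See [5, 6] for upper bounds, and [7] for averaged lower bounds in the plane. Inequality (3) is a real-variable relative of the Fejér–Riesz inequality [8], which controls a Hardy-space function along a line perpendicular to the boundary by its boundary values.

## 2. Proof of the Theorem

Put
$$h(\xi)=\sup_{x\in D}x\cdot\xi,\qquad L(\xi)=\int_D e^{\,x\cdot\xi-h(\xi)}\,dx\qquad(\xi\in\mathbb R^n).$$
The letters $c,C$ denote positive constants independent of $\xi$ and $\delta$.

### Step 1. The function $L$ belongs to $L^p$

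Multiplying $e^{-s}$ by a smooth cutoff gives a Schwartz function $g$ on $\mathbb R$ with $g(s)=e^{-s}$ for $s>-1$. Apply $(-d/ds)^n$ to the Fourier inversion formula for $g$. This operator leaves $e^{-s}$ unchanged, so
$$e^{-s}=\int_{\mathbb R}k(r)e^{irs}\,dr\quad(s>-1),\qquad\text{where } k(r)=\frac{(-ir)^n\,\widehat g(r)}{2\pi}. \tag{2}$$
Substitute $s=h(\xi)-x\cdot\xi\ge0$ and integrate over $x\in D$:
$$L(\xi)=\int_{\mathbb R}k(r)\,e^{irh(\xi)}\,\widehat{1_D}(r\xi)\,dr .$$
Minkowski's integral inequality now gives
$$\|L\|_p\le\Big(\int_{\mathbb R}|k(r)|\,|r|^{-n/p}\,dr\Big)\,\|\widehat{1_D}\|_p . \tag{3}$$
The integral in parentheses is finite because $n-n/p\ge0$ and $\widehat g$ is a Schwartz function.

### Step 2. A lower bound for $L$

By compactness, there is $\delta_0\in(0,1)$ such that every ball $B(a,\delta_0)$ with $a\in\partial D$ lies in one of finitely many charts. In that ball $D=\{\rho>0\}$, where $\rho(x)=\varphi(x')-x_n$. We have $\rho(a)=0$ and $\nabla\rho(a)=-m\,\nu(a)$ with $m=|\nabla\rho(a)|\ge1$. By the mean value theorem,
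$$\big|\rho(x)-m\,(a-x)\cdot\nu(a)\big|\le t(\delta):=M\delta\omega(\delta)\qquad\text{for } |x-a|<\delta\le\delta_0, \tag{4}$$
where $M>0$ is independent of $a$ and $\delta$.

Decrease $\delta_0$ so that $t(\delta)\le\delta/4$ for $\delta\le\delta_0$. The cylinder
$$Z=\{a+y-\tau\,\nu(a):\ y\perp\nu(a),\ |y|<\delta/2,\ t(\delta)<\tau<2t(\delta)\}$$
then lies in $B(a,\delta)$. By (4), $\rho\ge m\tau-t(\delta)>0$ on $Z$. Hence $Z\subset D$.

Given $\xi$ with $0<|\xi|\le1/t(\delta)$, choose $a$ to maximize $x\cdot\xi$ on $\overline D$. Then $a\in\partial D$ and $\nu(a)=\xi/|\xi|$. On $Z$ we therefore have $h(\xi)-x\cdot\xi=\tau|\xi|\le2$. Thus
$$L(\xi)\ge e^{-2}|Z|=c\,\delta^{n-1}t(\delta)\qquad\text{for } 0<\delta\le\delta_0,\quad 0<|\xi|\le 1/t(\delta). \tag{5}$$

### Step 3. Integration over shells

The shell
$$A_\delta=\{\xi:\ \tfrac12<t(\delta)|\xi|\le1\}$$
has volume $c\,t(\delta)^{-n}$. If $\xi\in A_\delta\cap A_{\delta'}$ with $\delta<\delta'$, then $\delta'/\delta\le t(\delta')/t(\delta)<2$, since $\omega$ is nondecreasing. So for each $\xi$, the set $\{\delta:\xi\in A_\delta\}$ has $d\delta/\delta$-measure at most $\log2$. By (5) and Fubini's theorem,
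$$\int_0^{\delta_0}\frac{\big(\delta^{n-1}t(\delta)\big)^p}{t(\delta)^{n}}\,\frac{d\delta}{\delta}
\le C\int_0^{\delta_0}\!\!\int_{A_\delta}L(\xi)^p\,d\xi\,\frac{d\delta}{\delta}
\le C(\log 2)\,\|L\|_p^p .$$
The right side is finite by (3). The left side equals
$$M^{p-n}\int_0^{\delta_0}\frac{\delta^{n(p-1)-1}}{\omega(\delta)^{n-p}}\,d\delta .$$
The integrand is bounded on $[\delta_0,1]$, so (1) follows. ∎

## 3. Two complements

### Arbitrary sets

Step 1 uses no regularity of the boundary. For a nonempty bounded measurable set $E$ with support function $h$, let
$$V(\theta,t)=\big|\{x\in E:\ x\cdot\theta\ge h(\theta)-t\}\big|$$
be the volume of its cap of depth $t$ in the direction $\theta\in S^{n-1}$. The function $L$ associated with $E$ satisfies $L(\theta/t)\ge e^{-1}V(\theta,t)$. Writing (3) in polar coordinates gives the following.

**Corollary.** *For every nonempty bounded measurable $E\subset\mathbb R^n$ and $1\le p<\infty$,*
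$$\int_{S^{n-1}}\int_0^\infty V(\theta,t)^p\,\frac{dt}{t^{n+1}}\,d\theta\le C_{n,p}\,\|\widehat{1_E}\|_p^p .$$

For example, let $E$ be any nonempty bounded union of open balls of one fixed radius. For small $t$, each cap of $E$ of depth $t$ contains a cap of depth $t/2$ of one of the balls. Hence $V(\theta,t)\ge c\,t^{(n+1)/2}$, and so $\widehat{1_E}\notin L^{2n/(n+1)}$.

### The local variant

Lebedev remarks that his theorem needs only a piece of the boundary [1, Remark 2]. Identity (2) gives this too, if we add a cutoff and two standard facts about the Hardy–Littlewood maximal operator $\mathcal M$:

- $\mathcal M$ is bounded on $L^p(\mathbb R^n)$ for $p>1$ [9, Ch. I, §1].
- For each Schwartz function $\psi$, we have $|F|*\big(\delta^n|\psi(\delta\,\cdot)|\big)\le C_\psi\,\mathcal MF$ for all $\delta>0$ [9, Ch. III, §2.2].

**Proposition.** *Let $D$ be a domain of finite measure. Suppose that $\partial D$ is $C^{1,\omega}$ near each point of a relatively open set $S\subset\partial D$, and that $\nu(S)$ has positive measure in $S^{n-1}$. If $1\le p<\infty$ and $\widehat{1_D}\in L^p$, then (1) holds.*

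*Proof.* We must have $p>1$, since $1_D$ does not agree almost everywhere with a continuous function. As $S$ is $\sigma$-compact, there is a compact $\Gamma\subset S$ such that $\nu(\Gamma)$ has positive measure. Estimate (4) and the inclusion $Z\subset D$ hold uniformly for $a\in\Gamma$, with the same proof. Fix $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\eta=1$ on $B(0,3/4)$.

Let $\delta\le\delta_0$, and let $\xi\in A_\delta$ satisfy $\xi/|\xi|=\nu(a)$ for some $a\in\Gamma$. Put
$$f(x)=1_D(x)\,\eta\big((x-a)/\delta\big).$$
This function has three properties:

- $f=1$ on $Z$, because $Z\subset D\cap B(a,3\delta/4)$.
- Wherever $f(x)\ne0$, estimate (4) gives $(a-x)\cdot\nu(a)>-t(\delta)$, and hence $(a-x)\cdot\xi>-1$.
- $|\widehat f|\le|\widehat{1_D}|*\big(\delta^n|\widehat\eta(\delta\,\cdot)|\big)\le C\,\mathcal M\widehat{1_D}$.

Applying (2) with $s=(a-x)\cdot\xi$, we obtain
$$c\,\delta^{n-1}t(\delta)\le\int f(x)e^{(x-a)\cdot\xi}\,dx\le C\int_{\mathbb R}|k(r)|\,(\mathcal M\widehat{1_D})(r\xi)\,dr=:L^*(\xi).$$
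The function $L^*$ does not depend on $a$ or $\delta$. It lies in $L^p$ by the maximal theorem and Minkowski's inequality, as in (3). Now repeat Step 3 with $L^*$ in place of $L$, and with $\{\xi\in A_\delta:\xi/|\xi|\in\nu(\Gamma)\}$ in place of $A_\delta$. This set again has volume $c\,t(\delta)^{-n}$. ∎
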